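\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\id}{{\rm{id}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[On products with a doubly minimal system]
{On orbit closures in products with a doubly minimal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Glasner and Weiss:
in the product of an infinite doubly minimal system $Y$ and a minimal system $X$,
an orbit that is not dense has as its closure the graph of a factor map
from $X$ onto $Y$. The proof compares the orbit closure with one minimal set
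disjoint from it. The disjointness theorem of Furstenberg, Keynes and Shapiro,
on which the original proof rests, is not needed.
\end{abstract}


\maketitle

Throughout, a {\em system} $(X,T)$ consists of a nonempty compact metric space
and a homeomorphism of it. Time runs over $\Z$. Thus the orbit of $x$ is
$\Orb(x)=\{T^nx : n\in\Z\}$, and $x$ is {\em recurrent} if each of its
neighborhoods contains $T^nx$ for infinitely many $n\in\Z$.
Points $x,x'$ are {\em proximal} if $\inf_n d(T^nx,T^nx')=0$, and $x$ is
{\em distal} if no other point is proximal to it.

By a theorem of Furstenberg \cite[Theorem 9.11]{F}, the distal points are exactly
those that form a recurrent pair with every recurrent point of every system.
A point that does so with every point of every minimal system is called
{\em weakly product recurrent}. Auslander and Furstenberg \cite{AF} asked whether this
weaker property already implies distality. Haddad and Ott \cite{HO} showed that it
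does not, and raised the following problem
(\cite[Question 5.3]{HO}; see also \cite[Question 9.2]{DSY}).

\begin{prob}\label{prob}
Must a weakly product recurrent point of a minimal system be distal?
\end{prob}

Glasner and Weiss \cite{GW} (see also \cite[Section 1]{GW2}) found that
doubly minimal systems are counterexamples. They deduced this from
Theorem \ref{DM} below, and the purpose of this note is to give a simpler proof of
that theorem.

\vspace{.5cm}

A minimal system $(Y,S)$ is {\em doubly minimal} if each $S\times S$-orbit
is either dense in $Y\times Y$ or contained in the graph of a power of $S$.
Infinite systems of this kind were constructed by King \cite{K} and Weiss \cite{W};
for other acting groups see \cite{BDP}. A dense orbit comes arbitrarily
close to the diagonal, so in a doubly minimal system
\begin{equation}\label{prox}
\inf_{n\in\Z} d(S^ny,S^ny')>0 \quad\Longrightarrow\quad y\in\Orb(y').
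\end{equation}
This is the only consequence of double minimality that our proof uses.

The proof in \cite{GW}, the only earlier one known to us, has three parts.
First, $Y$ is totally minimal and belongs to the class of proximal orbit dense (POD) systems.
Second, by a theorem of Furstenberg, Keynes and Shapiro \cite{FKS} on this class,
a minimal system $X$ either has $Y$ as a factor or has a minimal product with $Y$.
Third, when $Y$ is a factor, the orbit closures are determined
by an approximation argument with iterated limits.

We use none of these three steps, but we borrow two ideas from them.
Moving a minimal set by powers of $S\times\id$, and noting that two translates
which meet must coincide, comes from the proof of the theorem of \cite{FKS}, as
presented in \cite{GW}. The density of the union of the translates is used in
\cite{GW} for the graph of a factor map. The new step is to pick a translate that
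{\em misses} the given orbit closure. One application of \eqref{prox} then controls all the
fibers of the orbit closure, and there is no need to know beforehand whether $Y$ is a factor of $X$.

We take for granted only the following elementary facts. Every system contains a minimal
set, and a minimal set lies inside any closed invariant set that it meets.
If $X$ is minimal, every nonempty closed invariant set $A\subset Y\times X$
projects onto $X$; that is, all the fibers
$$
A[x]=\{y\in Y : (y,x)\in A\},\qquad x\in X,
$$
are nonempty. Finally, an infinite minimal system has no isolated points, so by
Baire's theorem it is not a single orbit.

\begin{thm}[Glasner and Weiss]\label{DM}
Let $(Y,S)$ be an infinite doubly minimal system, let $(X,T)$ be a minimal system,
and let $W$ be the $S\times T$-orbit closure of a point $(y_0,x_0)\in Y\times X$.
If $W\neq Y\times X$, then there is a factor map $\pi:X\to Y$ with
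$$
W=\Ga_\pi=\{(\pi(x),x) : x\in X\}.
$$
\end{thm}

\begin{proof}
The homeomorphism $\sig=S\times\id_X$ commutes with $S\times T$, so it
permutes the minimal subsets of $Y\times X$. Let $N$ be one of them.
The fibers of $N$ are nonempty and all $S$-orbits are dense, so
$\bigcup_{n\in\Z}\sig^nN$ is dense in $Y\times X$.
Hence some translate $M$ of $N$ is not contained in $W$. Being minimal, $M$ is
disjoint from $W$. Let $\del>0$ be the distance between these two compact sets in the
maximum metric.

If $(y,x)\in W$ and $(y',x)\in M$, then $(S^ny,T^nx)\in W$ and $(S^ny',T^nx)\in M$,
and so $d(S^ny,S^ny')\geq\del$, for every $n$. By \eqref{prox},
\begin{equation}\label{fiber}
W[x]\subset\Orb(y')\qquad\text{for all } x\in X \text{ and } y'\in M[x].
\end{equation}
In particular $(y_0,x_0)$ lies in a translate of $M$, and therefore $W$ is minimal.

Suppose that a fiber $F=W[x]$ has two distinct points. By \eqref{fiber} we can write them
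as $y$ and $S^ky$ with $k\geq1$. The minimal sets $W$ and $\sig^kW$ both contain
$(S^ky,x)$, so they coincide, and $S^kF=F$. Then
$F\cup SF\cup\dots\cup S^{k-1}F$ is closed and $S$-invariant, hence equal to $Y$.
By \eqref{fiber} this makes $Y$ a single orbit, which is impossible.

So $W$ is the graph of a map $\pi:X\to Y$. This map is continuous because $W$ is compact,
satisfies $\pi T=S\pi$ because $W$ is invariant, and is onto because $Y$ is minimal.
\end{proof}

The word ``infinite'' only makes explicit a convention of \cite{GW}, where doubly minimal
systems are taken to be totally minimal and weakly mixing. Finite cycles do satisfy the
definition literally, and they are easily settled. For one point the conclusion is trivial.
For a cycle of prime length the proof above applies, since $S^kF=F$ and $S^ky\neq y$
give $F=Y$, contradicting $W\cap M=\emptyset$. For composite length the conclusion is false:
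if $Y$ and $X$ are cycles of lengths $ab$ and $a$, with $a,b>1$, then each orbit in
the product has $ab$ points, a graph has $a$, and the product has $a^2b$.

\vspace{.5cm}

Theorem \ref{DM} contains the doubly minimal case of the theorem of \cite{FKS}:
if $Y$ is not a factor of $X$, then all orbits in $Y\times X$ are dense.
We close with the application made in \cite{GW}. Together with the existence of
infinite doubly minimal systems (\cite{K}, \cite{W}), it answers
Problem \ref{prob} in the negative.

\begin{thm}[Glasner and Weiss]
An infinite doubly minimal system $(Y,S)$ is weakly mixing and has no distal point,
and all points of $Y\times X$ are recurrent whenever $(X,T)$ is minimal.
\end{thm}

\begin{proof}
Given $y\in Y$, choose $y'\notin\Orb(y)$. The orbit of $(y,y')$ is dense in $Y\times Y$,
so $Y$ is weakly mixing and $y$ is not distal.

Now let $(y,x)\in Y\times X$. If its orbit is dense, then it is recurrent, because
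$Y\times X$ has no isolated points. Otherwise Theorem \ref{DM} gives $y=\pi(x)$ for a factor map
$\pi$, and the recurrence of $x$ in the minimal system $X$ passes to $(\pi(x),x)$.
\end{proof}

\end{document}
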